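\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.7cm, bottom=2.5cm, left=2.7cm, right=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{dfn}{Definition}

\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{\itshape\bfseries A short proof of the Kat\v{e}tov-Shirota-type Theorem\\ for Samuel realcompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns uniform spaces and their real-valued uniformly continuous functions. We give a short, elementary proof that a uniform space is Samuel realcompact exactly when it is Bourbaki-complete and none of its uniform partitions has Ulam-measurable cardinal. The proof uses one explicit function and one auxiliary filter. The same function also gives short proofs of the embedding theorems for Bourbaki-complete uniform and metric spaces in Mero\~no's thesis.
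\end{abstract}

\section*{Introduction}

The theorem of Kat\v{e}tov \cite{katetov} and Shirota \cite{shirota} splits realcompactness into a completeness property and a restriction on cardinals. Its uniform counterpart connects the two subjects of Mero\~no's thesis \cite{thesis}, {\it Bourbaki-completeness} and the {\it Samuel realcompactification}. We begin with the notions needed to state it.

All uniform spaces $(X,\mu)$ are nonempty and Hausdorff, and $\mu$ is the family of uniform covers. We write $U_\mu(X)$ for the set of uniformly continuous functions $X\to\Rset$. If $\cU$ is a cover of $X$ and $A\subset X$, then $St(A,\cU)$ is the union of the members of $\cU$ meeting $A$, and $St^m(A,\cU)$ is the result of applying this operation $m$ times. When $A=\{a\}$ we omit the braces.

\begin{dfn}
A filter $\cF$ on $(X,\mu)$ is {\it Bourbaki-Cauchy} if for each $\cU\in\mu$ it contains a set $St^m(U,\cU)$ with $U\in\cU$ and $m\in\Nset$. The space is {\it Bourbaki-complete} if all such filters have cluster points.
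\end{dfn}

\begin{dfn}
The space $(X,\mu)$ is {\it Samuel realcompact} if $X$ is complete for $wU_\mu(X)$, the weakest uniformity for which all the functions in $U_\mu(X)$ are uniformly continuous.
\end{dfn}

\begin{dfn}
A {\it uniform partition} is a partition of $X$ belonging to $\mu$. The cardinal of a set is {\it Ulam-measurable} if the set carries a non-principal ultrafilter with the {\it countable intersection property}, meaning that countably many of its members always have a common point.
\end{dfn}

Our purpose is to simplify the proof of the following result \cite[Subsection 3.1.3]{thesis}.

\begin{thm}{\rm (Theorem \ref{main})}
A uniform space is Samuel realcompact if and only if it is Bourbaki-complete and none of its uniform partitions has Ulam-measurable cardinal.
\end{thm}

Several proofs are known. Garrido and Mero\~no treated metric spaces in \cite{GM17}, by means of a family of uniformly equivalent metrics and their Lipschitz realcompactifications. The uniform case is due to the same authors \cite{GM18} and to Hu\v{s}ek \cite{husek}. There is also an earlier version by Rice and Reynolds \cite{RR}, in terms of star-finite covers; for the methods of \cite{husek} and \cite{RR} we refer to the account in \cite{thesis}. In the thesis itself the theorem is deduced from a closed embedding of the completion of the star-finite modification into a product of discrete spaces and real lines.

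The closest argument to ours, and the simplest one we know, is that of \cite[Proposition 10]{GM18}. From it we take the plan of showing that a Cauchy filter $\cF$ of $wU_\mu(X)$ is Bourbaki-Cauchy with the help of an ultrafilter on the set of chainable components. There this takes three steps, each with its own cover. The image of $\cF$ on the set of components is shown to be maximal, and then to have the countable intersection property, so that $\cF$ contains a component. After that, the length of the chains in this component is bounded using a cover by annuli and Isbell's theorem that linear uniform covers belong to $wU_\mu(X)$ \cite{isbell}.

Here we put the bound on the length of the chains into the definition of the auxiliary filter. If $R$ contains one point from each component, we consider
$$\cG=\{S\subset R: St^m(S,\cU)\in\cF \text{ for some } m\in\Nset\}.$$
The three steps then reduce to a single one: {\it every countable cover of $R$ has a member in $\cG$}. This makes $\cG$ an ultrafilter with the countable intersection property, and to say that $\cG$ is principal is precisely the Bourbaki-Cauchy condition for $\cU$. The step needs just one function, a sum of distances (Lemma \ref{function}). The idea of this function is classical: it is the way Atsuji \cite{atsuji} and Hejcman \cite{hejcman} obtain unbounded uniformly continuous functions from iterated neighborhoods. Neither implication uses linear or star-finite covers, completions, compactifications or products. Apart from basic properties of filters, we quote only the existence of uniformly continuous pseudometrics.

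Section 1 fixes the notation and Section 2 contains the whole proof. In Section 3, which is not needed for the theorem above, we show that the embedding theorems of \cite[Section 2.1]{thesis} also follow quickly from Lemma \ref{function}.

\section{Preliminaries on uniform covers and ultrafilters}

Let $(X,\mu)$ be a uniform space and $\cU\in\mu$. We use the following textbook fact (see \cite[Section 8.1]{engelking}, and truncate the pseudometric at $1$).
\begin{itemize}
\item[(P)] {\it There is a uniformly continuous pseudometric $d\leq 1$ on $X$ such that any two points with $d(x,y)<1$ lie in a common member of $\cU$.}
\end{itemize}

Call two points equivalent if they are joined by a finite chain of points in which any two consecutive ones lie in a common member of $\cU$. The class of $a$ is $\bigcup_{m}St^m(a,\cU)$. These classes are the {\it chainable components} of $\cU$, and they form a uniform partition, since $\cU$ refines it.

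A {\it transversal} of a partition is a set containing exactly one point of each member. Let $R$ be a transversal of the chainable components. The sets $St^m(a,\cU)$, $a\in R$, are pairwise disjoint, and stars commute with unions. Hence
\begin{equation}\label{meet}
St^m(S,\cU)\cap St^m(T,\cU)=St^m(S\cap T,\cU)\qquad\text{for all } S,T\subset R.
\end{equation}

If $a\in U\in\cU$, then $St^m(a,\cU)\subset St^m(U,\cU)\subset St^{m+1}(a,\cU)$. Therefore {\it a filter is Bourbaki-Cauchy if and only if for each $\cU\in\mu$ it contains some $St^m(a,\cU)$}. It suffices to check this for $\cU$ in a base of $\mu$.

\begin{definition}
An ultrafilter on $X$ is {\it real} if each $f\in U_\mu(X)$ is bounded on some member of it.
\end{definition}

\begin{lemma}\label{ultra}
A uniform space is Bourbaki-complete if and only if its Bourbaki-Cauchy ultrafilters converge. It is Samuel realcompact if and only if its real ultrafilters converge.
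\end{lemma}

\begin{proof}
Being Cauchy or Bourbaki-Cauchy passes to finer filters, and a filter clusters if and only if some finer ultrafilter converges. So both properties can be tested on ultrafilters. An ultrafilter $\cF$ is Cauchy for $wU_\mu(X)$ if and only if $f(\cF)$ is Cauchy for every $f\in U_\mu(X)$, and an ultrafilter on $\Rset$ is Cauchy if and only if it contains a bounded set.
\end{proof}

\section{Samuel realcompact spaces}

\subsection{A sum of distances}

\begin{lemma}\label{function}
Let $\cU\in\mu$ and let $X=\bigcup_{n\in\Nset}A_n$, where $St(A_n,\cU)\subset A_{n+1}$ for all $n$. Then there is $f\in U_\mu(X)$ such that every set on which $f$ is bounded lies in some $A_n$. In particular, every real ultrafilter contains some $A_n$.
\end{lemma}

\begin{proof}
Take $d$ as in (P), agree that $d(x,\emptyset)=1$, and put
$$f(x)=\sum_{n=1}^{\infty}d(x,A_n).$$
The $n$-th term is $0$ if $x\in A_n$, and it is $1$ if $x\notin A_{n+1}$. As the sets $A_n$ increase to $X$, the sum is finite at each point and $f\geq n$ outside $A_{n+1}$.

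It remains to check uniform continuity. Suppose $d(x,y)<1$ and let $A_k$ be the first set containing $x$ or $y$. Both points lie in $A_{k+1}$, and neither lies in $A_n$ for $n<k$. So only the terms with $n=k-1$ or $n=k$ can differ at $x$ and $y$, and $|f(x)-f(y)|\leq 2\,d(x,y)$.
\end{proof}

\subsection{The Kat\v{e}tov-Shirota-type Theorem}

\begin{theorem}\label{main}
A uniform space $(X,\mu)$ is Samuel realcompact if and only if it is Bourbaki-complete and none of its uniform partitions has Ulam-measurable cardinal.
\end{theorem}

\begin{proof}
We use Lemma \ref{ultra} throughout.

\smallskip
$\Leftarrow)$ It is enough to show that every real ultrafilter $\cF$ is Bourbaki-Cauchy. Fix $\cU\in\mu$ and a transversal $R$ of its chainable components, and let
$$\cG=\{S\subset R: St^m(S,\cU)\in\cF \text{ for some } m\in\Nset\}.$$

{\bf CLAIM.} {\it If $R=\bigcup_{j\in\Nset}S_j$, then some $S_j$ belongs to $\cG$.}

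\smallskip
Indeed, the sets
$$A_n=St^n(S_1,\cU)\cup\dots\cup St^n(S_n,\cU)$$
cover $X$, since every point is joined by a chain to a point of $R$, and they satisfy $St(A_n,\cU)\subset A_{n+1}$. By Lemma \ref{function}, some $A_n$ belongs to $\cF$. As $\cF$ is an ultrafilter, so does one of the sets $St^n(S_j,\cU)$, and the claim is proved.

\smallskip
In particular $R\in\cG$. Moreover $\emptyset\notin\cG$, and $\cG$ is closed under supersets in $R$ and, by \eqref{meet}, under finite intersections. So $\cG$ is a filter. It is an ultrafilter by the claim applied to the covers $\{S,R\setminus S\}$. It has the countable intersection property because, again by the claim, the complements of countably many of its members cannot cover $R$.

Now $|R|$ is the cardinal of a uniform partition, so it is not Ulam-measurable. Thus $\{a\}\in\cG$ for some $a\in R$. This means that $St^m(a,\cU)\in\cF$ for some $m$, as required.

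\smallskip
$\Rightarrow)$ Given $f\in U_\mu(X)$, choose $\cU\in\mu$ on whose members $f$ oscillates by at most $1$. Then $|f-f(a)|\leq m$ on $St^m(a,\cU)$. Hence every Bourbaki-Cauchy ultrafilter is real, and so converges. That is, $X$ is Bourbaki-complete.

Next, let $R$ be a transversal of a uniform partition $\cP$, and let $\cG$ be an ultrafilter on $R$ with the countable intersection property. For any $f:X\to\Rset$ the sets $\{a\in R:|f(a)|>n\}$, $n\in\Nset$, have empty intersection, so the complement in $R$ of one of them belongs to $\cG$. Hence the ultrafilter generated by $\cG$ on $X$ is real, and it converges to some $x$. The member $P$ of $\cP$ containing $x$ equals $St(x,\cP)$, which is a neighborhood of $x$. Thus the singleton $P\cap R$ belongs to $\cG$, and $\cG$ is principal. Therefore $|\cP|=|R|$ is not Ulam-measurable.
\end{proof}

\begin{remark}
The proof also gives two related statements from \cite{GM18}. First, the last paragraph only needs every point to have a neighborhood meeting $R$ in at most one point. So uniform partitions may be replaced in Theorem \ref{main} by uniformly discrete subspaces. Second, with no completeness assumption, {\it the real ultrafilters coincide with the Bourbaki-Cauchy ultrafilters whenever no uniform partition has Ulam-measurable cardinal}.
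\end{remark}

\section{Embedding results}

In this section there is no restriction on cardinals. A cardinal used as a factor of a product is uniformly discrete, and products carry the product uniformity. As in \cite{thesis}, $\wp(X,\mu)$ is the supremum of the cardinals of the uniform partitions of $X$. A {\it closed embedding} is a homeomorphism onto a closed subspace.

\subsection{Bourbaki-complete uniform spaces}

Fix a base $\{\cU_i:i\in I\}$ of $\mu$. For each $i$, let $R_i$ be a transversal of the chainable components of $\cU_i$, regarded as a uniformly discrete space. Let $r_i:X\to R_i$ send each point to the representative of its component. This map is constant on the members of $\cU_i$, so it is uniformly continuous. Every uniform partition is refined by some $\cU_i$, and hence by the chainable components of $\cU_i$. Therefore
\begin{equation}\label{card}
\sup_{i\in I}|R_i|=\wp(X,\mu).
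\end{equation}
Finally, let $h_i\in U_\mu(X)$ be the function given by Lemma \ref{function} for the sets $A_n=St^n(R_i,\cU_i)$.

\begin{lemma}\label{closed}
Let $(X,\mu)$ be Bourbaki-complete and let $\cL\subset U_\mu(X)$ contain all the $h_i$. Then
$$\varphi_{\cL}:X\to\Big(\prod_{i\in I}R_i\Big)\times\Rset^{\cL},\qquad \varphi_{\cL}(x)=\big((r_i(x))_{i\in I},(f(x))_{f\in\cL}\big),$$
is a uniformly continuous closed map. Consequently, if it is injective, it is a closed embedding.
\end{lemma}

\begin{proof}
All the coordinates are uniformly continuous. Let $C\subset X$ be closed and let $z$ be in the closure of $\varphi_{\cL}(C)$. Take an ultrafilter $\cF$ on $X$ containing $C$ and the preimages of all the neighborhoods of $z$. For each $i$ there is $F\in\cF$ on which $r_i$ has a constant value $a$ and $h_i$ is bounded. By the choice of $h_i$, for some $m$ we have
$$F\subset St^m(R_i,\cU_i)\cap r_i^{-1}(a)=St^m(a,\cU_i).$$
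So $\cF$ is Bourbaki-Cauchy and converges to a point $x\in C$. By continuity, $z=\varphi_{\cL}(x)$.
\end{proof}

\begin{theorem}\label{uniform}{\rm (\cite[Subsection 2.1.1]{thesis})}
Every Bourbaki-complete uniform space $(X,\mu)$ has a uniformly continuous closed embedding into a product $(\prod_{i\in I}\kappa_i)\times\Rset^{\alpha}$, with $\alpha\geq\omega_0$ and $\sup_i\kappa_i=\wp(X,\mu)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{closed} to $\cL=U_\mu(X)$, which separates points by (P). Put $\kappa_i=|R_i|$ and use \eqref{card}.
\end{proof}

In \cite{thesis} the discrete factors are doubly indexed, and the estimate reads $\wp(X,\mu)\leq\sup_{i,n}\prod_{j\leq n}\kappa^i_j$. This form follows by taking $\kappa^i_1=\kappa_i$ and $\kappa^i_n=1$ for $n>1$.

\subsection{The case of metric spaces}

For metric spaces countably many factors suffice. The topological statement is due to Hohti, Junnila and Mero\~no \cite{HJM}. The uniformly continuous embedding is obtained in \cite{thesis} by passing to a second complete metric whose uniformity has a star-finite base. We keep the given metric and add countably many distance functions to the $h_i$. This follows a known topological pattern: a perfect map between metrizable spaces becomes an embedding after adjoining countably many real functions (see \cite{pasynkov}). That result is not used below.

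\begin{theorem}\label{metric}{\rm (\cite[Subsection 2.1.2]{thesis})}
Every Bourbaki-complete metric space $(X,d)$ has a uniformly continuous closed embedding into a product $(\prod_{n\in\Nset}\kappa_n)\times\Rset^{\omega_0}$, with $\sup_n\kappa_n=\wp(X,d)$.
\end{theorem}

\begin{proof}
Take $I=\Nset$, let $\cU_n$ be the cover by open balls of radius $1/n$, and write $\sigma_n(x)=(r_1(x),\dots,r_n(x))$. By Lemma \ref{closed} and \eqref{card}, we only need a countably infinite family $\cL\subset U_\mu(X)$, containing the $h_n$, for which $\varphi_{\cL}$ is injective.

\smallskip
$\bullet$ \underline{The family $\cL$.} For $\sigma=(a_1,\dots,a_n)\in R_1\times\dots\times R_n$ and $s=(m_1,\dots,m_n)\in\Nset^n$, put
$$C(\sigma,s)=\bigcap_{j=1}^n St^{m_j}(a_j,\cU_j).$$
For each rational $\varepsilon>0$ such that $C(\sigma,s)$ can be covered by finitely many open $\varepsilon$-balls, select one such cover. Let $(e_k(\sigma,s))_{k\in\Nset}$ be a sequence in $X$ which includes the centers of all the selected balls. Define
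$$g_{s,k}(x)=d\big(x,e_k(\sigma_n(x),s)\big)\qquad (n,k\in\Nset,\ s\in\Nset^n).$$
If $d(x,y)<1/n$, then $\sigma_n(x)=\sigma_n(y)$, and so $|g_{s,k}(x)-g_{s,k}(y)|\leq d(x,y)$. Thus $g_{s,k}$ is uniformly continuous. Let $\cL$ consist of the $h_n$, the $g_{s,k}$ and, to make sure that it is infinite, the rational constants.

\smallskip
$\bullet$ \underline{Injectivity.} Suppose $\varphi_{\cL}(x)=\varphi_{\cL}(y)$ and fix a rational $\varepsilon>0$. For each $j$ choose $m_j$ with $x\in St^{m_j}(r_j(x),\cU_j)$. Put $s_n=(m_1,\dots,m_n)$ and $C_n=C(\sigma_n(x),s_n)$, so that $x\in C_n$ for every $n$.

Some $C_n$ is covered by finitely many open $\varepsilon$-balls. Otherwise we could choose inductively $x_n\in C_n$ with $d(x_n,x_l)\geq\varepsilon$ for all $l<n$. The filter of tails of this sequence would have no cluster point. But it would be Bourbaki-Cauchy, since $x_n\in St^{m_j}(r_j(x),\cU_j)$ whenever $n\geq j$.

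Hence there are $n$ and $k$ such that the point $e=e_k(\sigma_n(x),s_n)$ satisfies $d(x,e)<\varepsilon$. Since $\sigma_n(y)=\sigma_n(x)$, we get
$$d(y,e)=g_{s_n,k}(y)=g_{s_n,k}(x)=d(x,e)<\varepsilon.$$
So $d(x,y)<2\varepsilon$ for every rational $\varepsilon>0$, and $x=y$.
\end{proof}

\end{document}
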